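\documentclass{amsart}

\def \bR{\mathbb{R}}
\def \bN{\mathbb{N}}
\def \cB{\mathcal{B}}
\def \cR{\mathcal{R}}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem*{Def}{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}
\title[Dense $\omega$-orders and the MSO theory of $(\bN,+1)$]{A short proof that a dense $\omega$-order defines the monadic second order structure of one successor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hieronymi and Walsberg showed that the real line, expanded by a somewhere dense set with an ordering of type $\omega$, defines an isomorphic copy of $(\mathcal P(\bN),\bN,\in,+1)$. We give a short self-contained proof. It reads a binary digit of a real number by asking which of its two neighbors in an initial segment of the ordering comes first, and it codes all subsets of $\bN$ in the same way.
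\end{abstract}
\maketitle

The purpose of this note is to simplify the proof of a theorem that links Shelah's classification theory to the geometry of definable subsets of the real line. We write $\cB$ for $(\mathcal P(\bN),\bN,\in,+1)$, the two-sorted standard model of the monadic second order theory of one successor studied by B\"uchi~\cite{buchi}. Parameters are allowed in definitions unless we say otherwise, and a structure \textbf{defines $\cB$} when some isomorphic copy of $\cB$ is definable in it. Thus both sorts must be definable sets, not merely quotients of such sets. The theorem is due to Hieronymi and Walsberg \cite[Theorem A]{HW}.

\begin{thmA}
Suppose that $D\subseteq \bR$ is dense in a nonempty open interval and that $\prec$ orders $D$ in type $\omega$. Then $\cR=(\bR,<,D,\prec)$ defines $\cB$.
\end{thmA}

\noindent \emph{Informally, any enumeration of a dense set gives the real numbers binary digits, and digits in sufficiently distant positions can be prescribed freely.} The other main theorems of \cite{HW}, on Cantor sets, images of discrete sets, dimension and continuous functions, are deduced there from Theorem A. Later papers such as \cite{FHW,Wal} quote the result, and the only earlier proof we know is the original one.

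\subsection*{Earlier work} The proof in \cite{HW} builds on a method of Hieronymi and Tychonievich~\cite{HT}. The best left approximations of one real number form a sparse definable set of positions, and a second real number, found by nested intervals, stores information at these positions. We keep this plan. In particular, Lemma~\ref{sparse} below is a variant of \cite[Lemma 1.1]{HW}, with essentially the same construction and a shorter verification. No result of either paper is assumed.

\subsection*{The simplification} What we change is the coding. In \cite{HW} a digit records which endpoint of an approximating interval moves from one position to the next, while the other endpoint is required to stay fixed. Successive intervals therefore share an endpoint, and the coding breaks down for finite and co-finite sets. That proof isolates a set of admissible codes, proves a uniqueness lemma and an existence lemma for them, proves existence and uniqueness again for finite sets, and assembles $\mathcal P(\bN)$ from three pieces.\\

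\noindent Our digit records \emph{which of the two endpoints comes first in $\prec$}. It depends on a single position, and both of its values occur strictly inside any given interval at all late positions. So one nested interval argument codes every set, with no exceptional cases. The digits are also right continuous, so every set has a \emph{least} code. This remark takes the place of the admissibility condition and both uniqueness arguments.

\subsection*{Parameters} The choices in the proof can be made canonically. This gives the following supplement, which is not needed for Theorem A.

\begin{thmB}
Under the assumptions of Theorem A, a copy of $\cB$ whose two sorts are subsets of $\bR$ is definable in $\cR$ without parameters.
\end{thmB}

\subsection*{Notations and Terminology}
For $d\in D$, the finite set $\{e\in D: e\preceq d\}$ is denoted by $D_{\preceq d}$. Intervals, suprema, infima and the words ``least'' and ``consecutive'' refer to $<$ unless $\prec$ is mentioned.

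\section{Proof of Theorem A}
Intersecting $D$ with a bounded open interval in which it is dense preserves the order type $\omega$. After doing so and applying an increasing affine map, we may assume that $D$ is a dense subset of $(0,1)$. For $0\leq x<y\leq 1$, let $m(x,y)$ be the $\prec$-least element of $D\cap(x,y)$. The function $m$ is definable.

\begin{Def}
Let $e\in D$. An \textbf{$e$-cell} is an interval $[p,q)$, where $p<q$ are consecutive elements of $D_{\preceq e}$. It is \textbf{positive} if $p\prec q$, and \textbf{negative} if $q\prec p$.
\end{Def}

\noindent For each $e$ there are finitely many $e$-cells, and they are pairwise disjoint. As an example, list the dyadic rationals in $(0,1)$ by increasing denominator, and let $e$ be the last one with denominator $2^n$. Then an $e$-cell is positive exactly when the $n$-th binary digit of its points is $0$.

\begin{Lem}\label{signs}
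There is a function $g:D\to D$ such that whenever $e\succ g(d)$, every $d$-cell contains the closure of a positive $e$-cell and the closure of a negative $e$-cell.
\end{Lem}
\begin{proof}
As there are finitely many $d$-cells, it suffices to show that a given $d$-cell $[x,y)$ has this property for all $\prec$-large $e$. Put $z=m(x,y)$ and pick $u,v\in D$ with $x<u<z<v<y$. Once $u,z,v\preceq e$, the two neighbors $p<z<q$ of $z$ in $D_{\preceq e}$ lie in $[u,v]\subseteq(x,y)$. By the choice of $z$ we have $z\prec p$ and $z\prec q$. So $[p,z)$ is negative and $[z,q)$ is positive.
\end{proof}

\begin{Lem}\label{sparse}
For every function $g:D\to D$ and every $e_0\in D$, there is a sequence $e_0<e_1<e_2<\cdots$ in $D$ such that $e_{n+1}\succ g(e_n)$ for all $n$ and $E=\{e_n:n\geq 1\}$ is definable.
\end{Lem}
\begin{proof}
Put $b_0=1$. Given $e_n<b_n$, choose $b_{n+1}\in(e_n,b_n]$ such that $(e_n,b_{n+1})$ misses the finite set $D_{\preceq g(e_n)}$, and put $e_{n+1}=m(e_n,b_{n+1})$. Then $e_{n+1}\succ g(e_n)$ and $e_n<e_{n+1}<b_{n+1}\leq b_n$. Let $a=\sup_n e_n$. If $e_n\leq x<e_{n+1}$, then
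\[
e_{n+1}\in(x,a)\subseteq(e_n,b_{n+1}),
\]
and so $m(x,a)=e_{n+1}$. Hence $E=\{m(x,a): e_0\leq x<a\}$, which is definable.
\end{proof}

\begin{proof}[Proof of Theorem A]
Fix $e_0\in D$ that is not $\prec$-least, so that there is an $e_0$-cell $I_0$. Take $g$ from Lemma~\ref{signs}, and then $(e_n)$ and $E$ from Lemma~\ref{sparse}. The order $(E,<)$ has type $\omega$, and its successor function $s$ is definable. For $c\in[0,1]$ put
\[
S(c)=\{e\in E \ :\ c \text{ lies in a positive $e$-cell}\}.
\]
The relation $e\in S(c)$ is definable. We call $c$ a \textbf{code} for $S(c)$, and we show that every $X\subseteq E$ has a least code.\\

\noindent Since $e_n\succ g(e_{n-1})$, we can recursively choose for each $n\geq 1$ an $e_n$-cell $I_n$ whose closure lies in $I_{n-1}$ and which is positive if and only if $e_n\in X$. By compactness the $I_n$ have a common point, and this point is a code for $X$.\\

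\noindent Let $c$ be the infimum of all codes for $X$, and let $e\in E$. Take $\delta>0$ such that $(c,c+\delta)$ misses $D_{\preceq e}$. Every $e$-cell either contains $[c,c+\delta)$ or is disjoint from it. As $[c,c+\delta)$ contains a code for $X$, we get that $e\in S(c)$ if and only if $e\in X$. Thus $c$ is the least code for $X$.\\

\noindent It follows that $S$ is a bijection from the definable set
\[
P=\{c\in[0,1] \ :\ S(x)\neq S(c)\text{ for all }x\in[0,c)\}
\]
onto $\mathcal P(E)$. Therefore the sorts $P$ and $E$, with the relation $e\in S(c)$ and the function $s$, form a definable copy of $\cB$.
\end{proof}

\section{Proof of Theorem B}
In this section \emph{``definable''} means \emph{``definable in $\cR$ without parameters''}. The only parameters used above are $e_0$, $a$ and the endpoints of the initial interval. We make all four definable.

Among the pairs $\alpha<\beta$ from $D$ such that $D$ is dense in $(\alpha,\beta)$, take the first in the lexicographic order induced by $\prec$, and use it as the initial interval. After the normalization of Section 1, the points $0$ and $1$, the new set $D$ and the function $m$ are definable. Let $e_0$ be the second element of $(D,\prec)$. For $d\in D$, let $g(d)$ be the $\prec$-least element $\succeq d$ with the property in Lemma~\ref{signs}, let $b(d)$ be the least element of $D_{\preceq g(d)}\cup\{1\}$ greater than $d$, and put $h(d)=m(d,b(d))$. Then $e_0$, $g$, $b$ and $h$ are definable.

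In the proof of Lemma~\ref{sparse} we may take $b_{n+1}=b(e_n)$. Indeed, $b(e_0)\leq 1=b_0$. For $n\geq1$ we have $g(e_{n-1})\prec e_n\preceq g(e_n)$, so $b_n$ is an element of $D_{\preceq g(e_n)}\cup\{1\}$ greater than $e_n$, and hence $b(e_n)\leq b_n$. With this choice $e_{n+1}=h(e_n)$ for all $n$.

Let $Y$ be the definable set of all $y\in(e_0,1]$ for which
\[
Z_y=\{e_0\}\cup\{m(x,y):e_0\leq x<y\}
\]
is closed under $h$. Since $Z_a=\{e_n:n\geq 0\}$, we have $a\in Y$. If $y\in Y$, then every $e_n$ lies in $Z_y$ and is therefore less than $y$, so $a\leq y$. Thus $a=\min Y$ is definable. \qed

\begin{thebibliography}{FHW17}

\bibitem[B\"uc62]{buchi}
J.~R. B\"uchi, \emph{On a decision method in restricted second order arithmetic}, Logic, Methodology and Philosophy of Science (Proc. 1960 Internat. Congr.), Stanford Univ. Press, 1962, 1--11.

\bibitem[FHW17]{FHW}
A.~Fornasiero, P.~Hieronymi and E.~Walsberg, \emph{How to avoid a compact set}, Adv. Math. \textbf{317} (2017), 758--785. arXiv:1612.00785.

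\bibitem[HT14]{HT}
P.~Hieronymi and M.~Tychonievich, \emph{Interpreting the projective hierarchy in expansions of the real line}, Proc. Amer. Math. Soc. \textbf{142} (2014), 3259--3267. arXiv:1203.6299.

\bibitem[HW18]{HW}
P.~Hieronymi and E.~Walsberg, \emph{Interpreting the monadic second order theory of one successor in expansions of the real line}, Israel J. Math. \textbf{224} (2018), 39--55. arXiv:1601.04555.

\bibitem[Wal22]{Wal}
E.~Walsberg, \emph{Externally definable quotients and NIP expansions of the real ordered additive group}, Trans. Amer. Math. Soc. \textbf{375} (2022). arXiv:1910.10572.

\end{thebibliography}
\end{document}
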